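\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RCD}{{\sf RCD}}
\newcommand{\AVR}{{\sf AVR}(X)}
\newcommand{\Heat}{{\sf H}}
\newcommand{\dist}{{\sf d}}
\newcommand{\meas}{{\sf m}}
\newcommand{\dm}{\,{\rm d}{\sf m}}
\newcommand{\Ent}{{\rm Ent}}

\title[Sharp hypercontractivity on ${\sf RCD}(0,N)$ spaces: a short proof]{Sharp hypercontractivity of the heat flow on ${\sf RCD}(0,N)$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Honda, Krist\'aly, and P\^irvuceanu on the sharp $L^p$--$L^q$ bounds for the heat flow on $\RCD(0,N)$ spaces. Both the estimate and its optimality are obtained by inserting the Gaussians of the distance function into two basic curvature inequalities, the dimensional HWI inequality and the Laplacian comparison. No isoperimetric inequality, rearrangement, Gaussian heat kernel bound, or Gromov--Hausdorff limit is needed. The equality case follows from one application of Bochner's inequality, which also covers the endpoint $q=\infty$.
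\end{abstract}

\maketitle

\section{Introduction and Results}

Heat dissipates more slowly in a space which has less room at infinity. Under non-negative Ricci curvature this principle takes a precise form in the large time asymptotics of the heat kernel found by Li \cite{Li}. It can also be read from the norms $\|\Heat_t\|_{p,q}$ of the heat flow, seen as an operator from $L^p$ to $L^q$. Since the work of Gross \cite{Gross}, these norms have been estimated through logarithmic Sobolev inequalities. The method yields the exact Euclidean constants, see Bakry \cite{Bakry} and Bakry, Concordet, and Ledoux \cite{BCL}.

Let $(X,\dist,\meas)$ be an $\RCD(0,N)$ space with heat flow $(\Heat_t)_{t\ge0}$. Its \textit{asymptotic volume ratio} is
$$\AVR=\lim_{r\to\infty}\frac{\meas(B_r(x))}{\omega_Nr^N},\qquad \omega_N=\frac{\pi^{N/2}}{\Gamma(N/2+1)}.$$
We write $\|\cdot\|_r$ for the norm of $L^r=L^r(X,\meas)$. For $1\le p\le q\le\infty$ we put
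$$\delta=\frac1p-\frac1q,\qquad {\sf M}(p,q)=\frac{p^{\frac1p}\left(1-\frac1p\right)^{1-\frac1p}}{q^{\frac1q}\left(1-\frac1q\right)^{1-\frac1q}}\,\delta^{\delta},$$
where $0^0=\infty^0=1$. Our purpose is to simplify the proof of the following result of Honda, Krist\'aly, and P\^irvuceanu \cite[Theorem 1.1]{HKP}.

\begin{theorem}[Sharp hypercontractivity estimate]\label{thm-main}
For an $\RCD(0,N)$ space $(X,\dist,\meas)$ with $N>1$, the two conditions below are equivalent$:$
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{t\to\infty}\,(4\pi t)^{\frac{N\delta}{2}}\|\Heat_t\|_{p,q}<\infty$ for some $1\le p<q\le\infty;$
\item[(ii)] $\AVR>0$.
\end{itemize}
When they hold, for all $1\le p\le q\le\infty$, $t>0$, and $f\in L^1\cap L^\infty$ one has
\begin{equation}\label{main-bound}
\|\Heat_tf\|_q\le \frac{{\sf M}(p,q)^{\frac N2}\,\AVR^{-\delta}}{(4\pi t)^{\frac{N\delta}{2}}}\,\|f\|_p .
\end{equation}
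The same constant bounds $\|\Heat_t\|_{p,q}$, and
\begin{equation}\label{main-limit}
\lim_{t\to\infty}(4\pi t)^{\frac{N\delta}{2}}\|\Heat_t\|_{p,q}={\sf M}(p,q)^{\frac N2}\,\AVR^{-\delta}.
\end{equation}
\end{theorem}

The proof in \cite{HKP} has three independent parts. The implication (i)$\implies$(ii) uses two-sided Gaussian bounds for the heat kernel. The estimate \eqref{main-bound} uses the sharp logarithmic Sobolev inequality of Balogh, Krist\'aly, and Tripaldi \cite{BKT}, which in turn rests on the sharp isoperimetric inequality and on rearrangement. The limit \eqref{main-limit} uses a blow-down, the stability of heat flows under measured Gromov--Hausdorff convergence, the conical structure of the limit, and the heat kernel of a cone.

We replace all of these by two computations with the functions
\begin{equation}\label{gaussian}
G_s=(4\pi s)^{-\frac N2}e^{-\frac{\dist^2(x_0,\cdot)}{4s}},\qquad s>0,
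\end{equation}
carried out on $X$ itself.
\begin{itemize}
\item Inserted in the dimensional HWI inequality, with $s\to\infty$, they give the sharp logarithmic Sobolev inequality. Then \eqref{main-bound} follows from one differentiation, for all exponents at once.
\item Inserted in the Laplacian comparison, they give $\Heat_tG_s\ge G_{s+t}$. This yields an explicit lower bound for $\|\Heat_t\|_{p,q}$ at every time, which contains both (i)$\implies$(ii) and \eqref{main-limit}.
\end{itemize}
The two curvature inequalities hold on every $\RCD(0,N)$ space, compact or not, and do not involve $\AVR$.

These steps have clear precedents. The differentiation is that of Gross \cite{Gross}, with the choice of exponents of Bakry \cite{Bakry}. It is also used in \cite{HKP}, and we only shorten it. The use of HWI inequalities to prove logarithmic Sobolev inequalities goes back to Otto and Villani \cite{OV}. The idea of making $\AVR$ appear by transporting mass to a very spread out measure is due to Balogh and Krist\'aly \cite{BK}, and was applied to Sobolev and logarithmic Sobolev inequalities on Riemannian manifolds by Krist\'aly \cite{K-OT}. The closest work is the recent paper of Krist\'aly \cite{K-Finsler}, which follows that route on smooth Finsler manifolds and gives there a direct proof of the analogue of \eqref{main-bound} for $2\le p\le q$. Proposition \ref{prop-LSI} below is a synthetic form of this transport argument, in which no transport map appears. Another approach on $\RCD(0,N)$ spaces, through the entropy power along the heat flow, is developed by Li and Zhang \cite{LZ}. Finally, the comparison of the heat flow with $G_s$ is the argument of Cheeger and Yau \cite{CY}. The point here is to start it at a time $s$ proportional to $t$, so that only the volume growth at infinity is seen.

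The equality case can be treated in the same spirit.

\begin{theorem}[Equality in the hypercontractivity estimate]\label{thm-equality}
Let $(X,\dist,\meas)$ be an $\RCD(0,N)$ space with $N>1$ and $\AVR>0$. Let $1\le p<q\le\infty$ and $t>0$, and let $f\in L^1\cap L^\infty$ be non-negative and non-zero. The two conditions below are equivalent$:$
\begin{itemize}
\item[(i)] $f$ achieves equality in \eqref{main-bound}$;$
\item[(ii)] $p>1$, the space is an $N$-Euclidean cone over an $\RCD(N-2,N-1)$ space, and for a tip $x_0$ and some $C>0$ one has, $\meas$-a.e.,
$$f=Ce^{-\alpha_0\dist^2(x_0,\cdot)},\qquad \alpha_0=\frac{\delta}{4t}\,\frac{p}{p-1}.$$
\end{itemize}
\end{theorem}

\begin{remark}\rm
For $1<p<q<\infty$ this is \cite[Theorem 1.2]{HKP}, where it is deduced from the rigidity of rearrangement inequalities due to Nobili and Violo \cite{NV}. The case $q=\infty$ is the first question raised at the end of \cite{HKP}. Our proof is a stationary version of the entropy computation of Perelman \cite{Perelman} and Ni \cite{Ni}; see Kuwada and Li \cite{KL} for a related rigidity theorem on $\RCD(0,N)$ spaces.
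\end{remark}

Section \ref{sec-prelim} states the background results and proves the two facts about Gaussians. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorem \ref{thm-equality} in Section \ref{sec-equality}.

\section{Preliminaries}\label{sec-prelim}

From now on $(X,\dist,\meas)$ is an $\RCD(0,N)$ space with $N>1$ and ${\rm supp}\,\meas=X$. We fix $x_0\in X$ and write $d=\dist(x_0,\cdot)$.

\subsection{$\RCD(0,N)$ spaces}
We use the standard calculus for the Sobolev space $W^{1,2}$ and the Laplacian $\Delta$, see \cite{AGS,Gigli,GP}. In particular, Lipschitz functions with bounded support are dense in $W^{1,2}$. The space $X$ is proper, and by the Bishop--Gromov inequality \cite{Sturm} the ratio
$$\nu(r)=\frac{\meas(B_r(x_0))}{\omega_Nr^N}$$
is non-increasing, with limit $\AVR$.

We call a probability density $\rho$ \textit{admissible} if $\sqrt\rho\in W^{1,2}$ and $\rho\log\rho\in L^1$, and we then set
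$$\Ent(\rho)=\int_X\rho\log\rho\dm,\qquad I(\rho)=4\int_X|\nabla\sqrt\rho|^2\dm.$$
The proof of Theorem \ref{thm-main} uses the following two curvature inequalities.

\smallskip
\textit{The dimensional HWI inequality} (Erbar, Kuwada, and Sturm \cite[\S3.4]{EKS}). If $\rho$ and $\gamma$ are admissible and have finite second moments, then
\begin{equation}\label{HWI}
e^{\frac1N(\Ent(\rho)-\Ent(\gamma))}\le 1+\frac1N\,W_2(\rho\meas,\gamma\meas)\sqrt{I(\rho)},
\end{equation}
where $W_2$ is the Wasserstein distance. This is the tangent line inequality for $e^{-\Ent/N}$. Indeed, the concavity of this functional along $W_2$-geodesics is the entropic form of the curvature-dimension condition \cite{EKS}, and $\sqrt I$ is the slope of $\Ent$ \cite{AGS}.

\smallskip
\textit{The Laplacian comparison} (Gigli \cite[Chapter 5]{Gigli}). One has $|\nabla d^2|=2d$ a.e., and for every Lipschitz function $\varphi\ge0$ with bounded support,
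\begin{equation}\label{Laplace}
-\int_X\langle\nabla d^2,\nabla\varphi\rangle\dm\le 2N\int_X\varphi\dm.
\end{equation}

\subsection{Heat flows and Gaussians}\label{sec-heat}
The heat flow is a symmetric Markov semigroup which preserves mass. It is therefore a contraction on every $L^r$, and it is analytic on $L^r$ for $1<r<\infty$, see Stein \cite[Chapter III]{Stein}. If $f\in L^1\cap L^\infty$ is non-negative and non-zero, then $\Heat_sf$ is positive, bounded, and Lipschitz for $s>0$, see \cite{AGMR,GP,Jiang}.

Since $\meas$ has polynomial growth, the Gaussians \eqref{gaussian} belong to $W^{1,2}\cap L^1\cap L^\infty$, and $s\mapsto G_s$ is of class $C^1$ with values in $L^2$. Let $\Theta(s)=\int_XG_s\dm$. The layer cake formula gives
\begin{align}
\Theta(s)&=\frac1{\Gamma(\frac N2+1)}\int_0^\infty\nu(2\sqrt{sa})\,a^{\frac N2}e^{-a}\,{\rm d}a,\label{layer}\\
\int_X\frac{d^2}{4s}\,G_s\dm&=\frac1{\Gamma(\frac N2+1)}\int_0^\infty\nu(2\sqrt{sa})\,(a-1)\,a^{\frac N2}e^{-a}\,{\rm d}a.\nonumber
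\end{align}
Hence $\Theta$ is non-increasing and, by dominated convergence,
\begin{equation}\label{limits}
\lim_{s\to\infty}\Theta(s)=\AVR,\qquad \lim_{s\to\infty}\int_X\frac{d^2}{4s}\,G_s\dm=\frac N2\,\AVR.
\end{equation}
Directly from \eqref{gaussian} we also have
\begin{equation}\label{norms}
\|G_s\|_r=(4\pi s)^{-\frac N2(1-\frac1r)}\,r^{-\frac N{2r}}\,\Theta(s/r)^{\frac1r},\qquad 1\le r\le\infty,
\end{equation}
where the last two factors are equal to $1$ when $r=\infty$.

\begin{proposition}[Gaussians are subsolutions]\label{prop-sub}
For all $s,t>0$ one has $\Heat_tG_s\ge G_{s+t}$.
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be Lipschitz with bounded support. Since $\nabla G_s=-\frac{G_s}{4s}\nabla d^2$, inequality \eqref{Laplace} for the function $G_s\varphi$ gives
\begin{align*}
-\int_X\langle\nabla G_s,\nabla\varphi\rangle\dm&=\frac1{4s}\int_X\langle\nabla d^2,\nabla(G_s\varphi)\rangle\dm+\int_X\frac{d^2}{4s^2}\,G_s\varphi\dm\\
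&\ge\int_X\Big(\frac{d^2}{4s^2}-\frac N{2s}\Big)G_s\varphi\dm=\int_X\varphi\,\partial_sG_s\dm.
\end{align*}
By density, the resulting inequality holds for all non-negative $\varphi\in W^{1,2}$. Taking $\varphi=\Heat_{t-\sigma}g$ with $0\le g\in L^2$, we see that $\sigma\mapsto\int_XG_{s+\sigma}\Heat_{t-\sigma}g\dm$ is non-increasing on $[0,t]$. Thus $\int_XgG_{s+t}\dm\le\int_Xg\,\Heat_tG_s\dm$ for all such $g$.
\end{proof}

\subsection{Sharp logarithmic Sobolev inequality}
The next statement is the inequality of \cite{BKT}, written in linearized form.

\begin{proposition}\label{prop-LSI}
If $\AVR>0$, then for every admissible $\rho$ and every $\tau>0$,
\begin{equation}\label{LSI}
\mathcal W(\rho,\tau):=\tau I(\rho)-\Ent(\rho)-\frac N2\log(4\pi e^2\tau)-\log\AVR\ge0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\rho$ has bounded support. Indeed, if $\chi_R=\min\{1,(R-d)^+\}$, then $\chi_R\sqrt\rho\to\sqrt\rho$ in $W^{1,2}$ as $R\to\infty$, and the entropies converge by dominated convergence.

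Let $\gamma_s=G_s/\Theta(s)$. By \eqref{limits} and the triangle inequality through the Dirac mass at $x_0$, as $s\to\infty$,
$$-\Ent(\gamma_s)=\frac N2\log(4\pi es)+\log\AVR+o(1),\qquad W_2(\rho\meas,\gamma_s\meas)\le(1+o(1))\sqrt{2Ns}.$$
We put $\gamma=\gamma_s$ in \eqref{HWI}, divide by $\sqrt s$, and let $s\to\infty$. This gives
$$e^{\frac1N\Ent(\rho)}\sqrt{4\pi e}\;\AVR^{\frac1N}\le\sqrt{2I(\rho)/N}.$$
Now take logarithms and use $\log x\le x-1$ with $x=2\tau I(\rho)/N$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\subsection{(i)$\implies$(ii): a lower bound at every time}
Let $1\le p\le q\le\infty$ and $a,t>0$. We test $\Heat_t$ on $G_{at}$. By Proposition \ref{prop-sub} and \eqref{norms},
\begin{equation}\label{lower}
(4\pi t)^{\frac{N\delta}2}\|\Heat_t\|_{p,q}\ge(4\pi t)^{\frac{N\delta}2}\frac{\|G_{(1+a)t}\|_q}{\|G_{at}\|_p}={\sf M}_a^{\frac N2}\,\frac{\Theta((1+a)t/q)^{\frac1q}}{\Theta(at/p)^{\frac1p}},
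\end{equation}
where
$${\sf M}_a=\frac{p^{\frac1p}\,a^{1-\frac1p}}{q^{\frac1q}\,(1+a)^{1-\frac1q}}.$$
If $p<q$, we fix $a$ so large that $(1+a)/q\le a/p$. As $\Theta$ is non-increasing, the right hand side of \eqref{lower} is then at least ${\sf M}_a^{N/2}\Theta(at/p)^{-\delta}$. When $\AVR=0$, this tends to infinity with $t$ by \eqref{limits}, so (i) fails.

\subsection{(ii)$\implies$(i): proof of the bound \eqref{main-bound}}\label{sec-upper}
For $p=q$ the claim is the contractivity of $\Heat_t$, so let $p<q$. Since $|\Heat_tf|\le\Heat_t|f|$, we may assume that $f$ is non-negative and non-zero. Put $T=t/\delta$, and for $\theta\in[\frac1q,\frac1p]$ define
$$u_\theta=\Heat_{(\frac1p-\theta)T}f,\qquad c(\theta)=\AVR^\theta\left(\frac{\theta^\theta}{(4\pi T(1-\theta))^{1-\theta}}\right)^{\frac N2},\qquad\Phi(\theta)=\frac{\|u_\theta\|_{1/\theta}}{c(\theta)}.$$
Then $u_{1/p}=f$, $u_{1/q}=\Heat_tf$, and $c(1/q)/c(1/p)$ is the constant in \eqref{main-bound}. So we have to prove that $\Phi(1/q)\le\Phi(1/p)$.

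For $\theta\in(\frac1q,\frac1p)$ write $u=u_\theta$, $r=1/\theta\in(1,\infty)$, and
\begin{equation}\label{rho-tau}
\rho=\frac{u^r}{\|u\|_r^r},\qquad\tau=\theta(1-\theta)T.
\end{equation}
We have $\Delta u\in L^r$ by analyticity, and
$$-\int_Xu^{r-1}\Delta u\dm=(r-1)\int_Xu^{r-2}|\nabla u|^2\dm=\theta(1-\theta)\,\|u\|_r^r\,I(\rho).$$
For $r<2$, the first equality is obtained by testing $\Delta u$ against $(u+\varepsilon)^{r-1}-\varepsilon^{r-1}\le u^{r-1}$ and letting $\varepsilon\to0$. In particular $I(\rho)<\infty$, and $\rho$ is admissible because $u\in L^1\cap L^\infty$.

The curve $\theta\mapsto u_\theta$ is of class $C^1$ in every $L^b$, $1<b<\infty$, with derivative $-T\Delta u$. Differentiating in the function and in the exponent, we get
$$\frac{\rm d}{{\rm d}\theta}\log\|u_\theta\|_{1/\theta}=-\frac T{\|u\|_r^r}\int_Xu^{r-1}\Delta u\dm-\Ent(\rho)=\tau I(\rho)-\Ent(\rho).$$
On the other hand, $(\log c)'(\theta)=\frac N2\log(4\pi e^2\tau)+\log\AVR$. Therefore, by Proposition \ref{prop-LSI},
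\begin{equation}\label{monotone}
(\log\Phi)'(\theta)=\mathcal W(\rho,\tau)\ge0.
\end{equation}
To reach the endpoints, note that $\|\Heat_tf\|_{1/\theta}\le\|u_\theta\|_{1/\theta}\le\|f\|_{1/\theta}$ by contractivity. The two outer terms and $c$ are continuous on $[\frac1q,\frac1p]$, also when $p=1$ or $q=\infty$. Hence
\begin{equation}\label{endpoints}
\Phi(1/q)\le\Phi(\theta)\le\Phi(1/p),\qquad\forall\theta\in(1/q,1/p).
\end{equation}
This proves \eqref{main-bound}. Since $L^1\cap L^\infty$ is dense in $L^p$, the same constant bounds $\|\Heat_t\|_{p,q}$, and (i) follows.

\subsection{Optimality: proof of \eqref{main-limit}}\label{sec-optimal}
Let $\AVR>0$. Letting $t\to\infty$ in \eqref{lower}, we obtain
$$\liminf_{t\to\infty}\,(4\pi t)^{\frac{N\delta}2}\|\Heat_t\|_{p,q}\ge{\sf M}_a^{\frac N2}\,\AVR^{-\delta},\qquad\forall a>0.$$
If $1<p<q$, the choice $a=(1-\frac1p)/\delta$ gives $1+a=(1-\frac1q)/\delta$, and so ${\sf M}_a={\sf M}(p,q)$. If $p=1$ or $p=q$, then ${\sf M}_a\to{\sf M}(p,q)$ as $a\to0$ or $a\to\infty$, respectively. Together with the upper bound, this proves \eqref{main-limit} and completes the proof of Theorem \ref{thm-main}. \hfill$\square$

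\section{Equality case: proof of Theorem \ref{thm-equality}}\label{sec-equality}

We need four more general facts about $\RCD(0,N)$ spaces. None of them was used above.
\begin{itemize}
\item[(a)] \textit{Bochner's inequality} \cite{EKS}. If $g\in D(\Delta)$ is non-negative, bounded, and Lipschitz, with $\Delta g\in L^\infty$, then for all $\phi\in D(\Delta)$,
$$\frac1N\int_Xg(\Delta\phi)^2\dm\le\int_X\Big(\frac12|\nabla\phi|^2\Delta g+\Delta\phi\,\langle\nabla g,\nabla\phi\rangle+g(\Delta\phi)^2\Big)\dm.$$
In \cite{EKS} it is stated for $\Delta\phi\in W^{1,2}$, with $-g\langle\nabla\Delta\phi,\nabla\phi\rangle$ in place of the last two terms. The present form follows by integrating by parts and approximating $\phi$ by $\Heat_\varepsilon\phi$.
\item[(b)] \textit{The Li--Yau inequality} (Jiang \cite{Jiang}). If $u=\Heat_sf$ with $0\le f\in L^1$ non-zero, then $|\nabla u|^2/u^2-\Delta u/u\le N/(2s)$ a.e.
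\item[(c)] \textit{The Sobolev-to-Lipschitz property} \cite{AGMR,GP}. A continuous $g\in W^{1,2}$ with $|\nabla g|\le L$ a.e.\ is $L$-Lipschitz.
\item[(d)] \textit{Volume cones are metric cones} (De Philippis and Gigli \cite{DG}). If $\nu$ is constant, then $(X,\dist,\meas)$ is an $N$-Euclidean cone with tip $x_0$ over an $\RCD(N-2,N-1)$ space. As usual, the base is allowed to be a single point.
\end{itemize}

\subsection{(i)$\implies$(ii)}
If equality holds in \eqref{main-bound}, then $\Phi$ is constant by \eqref{endpoints}. Fix $\theta\in(\frac1q,\frac1p)$, let $u,r,\rho,\tau$ be as in \eqref{rho-tau}, and let $s=(\frac1p-\theta)T$, so that $u=\Heat_sf$. By \eqref{monotone}, $\mathcal W(\rho,\tau)=0$, so the pair $(\rho,\tau)$ minimizes $\mathcal W$. Define $w$ by
$$\rho=\frac{e^{-w}}{(4\pi\tau)^{N/2}\AVR},\qquad\text{so that}\qquad\mathcal W(\rho,\tau)=\int_X(\tau|\nabla w|^2+w-N)\rho\dm.$$
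Up to an additive constant, $w=-r\log u$. Thus $w$ is locally Lipschitz, its distributional Laplacian belongs to $L^2_{\rm loc}$, and $\Delta w\le rN/(2s)$ by (b).

\medskip
\textbf{Step 1:} \textit{the Euler--Lagrange equation.} Varying $\tau$ in \eqref{LSI} gives $I(\rho)=N/(2\tau)$. Next we replace $\rho$ by $(1+\varepsilon\varphi)\rho$, where $\varphi$ is Lipschitz with bounded support and $\int_X\varphi\rho\dm=0$. Differentiating at $\varepsilon=0$, we get
$$0=\int_X\big((\tau|\nabla w|^2+w)\varphi-2\tau\langle\nabla w,\nabla\varphi\rangle\big)\rho\dm=\int_X\big(\tau(2\Delta w-|\nabla w|^2)+w\big)\varphi\rho\dm.$$
Hence there is a constant $\mu$ such that
\begin{equation}\label{EL}
\tau(2\Delta w-|\nabla w|^2)+w=\mu\quad\text{a.e.}
\end{equation}
Together with the upper bound on $\Delta w$, this gives $|\nabla w|^2+|\Delta w|\le C(1+|w|)$. Moreover, $\rho$ is bounded and $\rho^\theta\in L^1$ with $\theta<1$, so $(1+|w|)^k\rho\in L^1\cap L^\infty$ for every $k$. These bounds justify all the integrations by parts below, by means of the cut-off functions $\chi_R$. They also show that for $\lambda\ge1$ the Lipschitz function $\rho^\lambda$ belongs to $D(\Delta)$, with
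\begin{equation}\label{powers}
\Delta\rho^\lambda=\lambda\rho^\lambda(\lambda|\nabla w|^2-\Delta w)\in L^1\cap L^\infty,\qquad\int_X\Delta\rho^\lambda\dm=0.
\end{equation}
For $\lambda=1$ we find $\int_X\rho\Delta w\dm=I(\rho)=N/(2\tau)$. Integrating \eqref{EL} against $\rho$ now gives $\mu=\mathcal W(\rho,\tau)+N=N$.

\medskip
\textbf{Step 2:} \textit{$\Delta w$ is constant.} We apply (a) with $g=\rho$ and $\phi=-\log(1+\rho/\varepsilon)$. Writing $\eta=\rho/(\rho+\varepsilon)$, we have
$$\nabla\phi=\eta\nabla w,\qquad\Delta\phi=\eta\Delta w-\eta(1-\eta)|\nabla w|^2,$$
and $\phi\in D(\Delta)$ because $\eta\le\rho/\varepsilon$. We let $\varepsilon\to0$ by dominated convergence, and then use \eqref{powers} and \eqref{EL}:
\begin{align*}
\frac1N\int_X(\Delta w)^2\rho\dm&\le\int_X\big(|\nabla w|^2-\Delta w\big)\Big(\frac12|\nabla w|^2-\Delta w\Big)\rho\dm\\
&=\int_X\frac{w-N}{2\tau}\,\Delta\rho\dm=\frac{I(\rho)}{2\tau}=\frac1N\Big(\int_X\rho\Delta w\dm\Big)^2.
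\end{align*}
Thus $\Delta w$ has zero variance under $\rho\meas$. Therefore $\Delta w=N/(2\tau)$ a.e., and \eqref{EL} becomes
\begin{equation}\label{eikonal}
\tau|\nabla w|^2=w\quad\text{a.e.}
\end{equation}

\medskip
\textbf{Step 3:} \textit{the cone.} By \eqref{eikonal} and continuity, $w\ge0$. The last identity in \eqref{powers} now reads $\int_X(\lambda w-\frac N2)\rho^\lambda\dm=0$ for all $\lambda\ge1$, which forces $\inf w=0$. The density $\rho$ is Lipschitz and integrable, and every ball of radius $R$ has measure at least $\AVR\,\omega_NR^N$. Hence $\rho\to0$ and $w\to\infty$ at infinity. So $w$ vanishes at some point, which we take as the base point $x_0$.

By \eqref{eikonal} and (c), the compactly supported functions $(k-\sqrt{w+\varepsilon})^+$, with $k,\varepsilon>0$, are $\frac1{2\sqrt\tau}$-Lipschitz. Letting $k\to\infty$ and $\varepsilon\to0$, we get $w\le d^2/(4\tau)$, that is, $\rho\ge G_\tau/\AVR$. Integrating,
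$$1\ge\frac{\Theta(\tau)}{\AVR}\ge1.$$
Consequently $\rho=G_\tau/\AVR$, and $\nu\equiv\AVR$ by \eqref{layer}. By (d), the space is an $N$-Euclidean cone with tip $x_0$.

\medskip
\textbf{Step 4:} \textit{the extremizer.} Since $\Theta$ is now constant and the heat flow preserves mass, the inequality of Proposition \ref{prop-sub} is an equality. Put $\sigma=(1-\frac1p)T$, so that $\tau/\theta=\sigma+s$. Since $u$ is a multiple of $\rho^\theta$, Step 3 gives $\Heat_sf=C_1G_{\sigma+s}$ for some $C_1>0$. Therefore
$$\Heat_s(\Heat_\varepsilon f-C_1G_{\sigma+\varepsilon})=0,\qquad\forall\varepsilon>0.$$
By the spectral theorem $\Heat_s$ is injective on $L^2$, so $\Heat_\varepsilon f=C_1G_{\sigma+\varepsilon}$. The left hand side stays bounded as $\varepsilon\to0$. Hence $\sigma>0$, that is, $p>1$, and $f=C_1G_\sigma$. Finally, $1/(4\sigma)=\alpha_0$.

\subsection{(ii)$\implies$(i)}
If $x_0$ is a tip of the cone, then $\Theta\equiv\AVR$, and $f$ is a multiple of $G_{at}$ with $a=(1-\frac1p)/\delta$. As computed in \eqref{lower} and \S\ref{sec-optimal}, the quotient $\|\Heat_tf\|_q/\|f\|_p$ is then at least the constant in \eqref{main-bound}. So equality holds. \hfill$\square$

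\end{document}
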